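\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,times}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\poly}{poly}

\begin{document}
\title{A short proof that Reed-Muller codes polarize}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbe and Ye proved that the bit-channels of $G_m=\bigl[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr]^{\otimes m}$ polarize when the rows are decoded in the Reed-Muller (RM) order, that is, by increasing Hamming weight. Their proof combines the symmetries of RM codes, an interlacing of conditional entropies at consecutive block lengths, the entropy gap lemma of polar coding, and a separate analysis of Bhattacharyya parameters.

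We give a self-contained proof, about one page long, that dispenses with the first three ingredients. Two inclusions between subspaces show that deleting a variable from a monomial takes its Bhattacharyya parameter from $Z$ to at most $Z^2$. The unpolarized monomials therefore split into $O(\log m)$ antichains, and by Sperner's theorem their fraction is $O(\log m/\sqrt m)$. The proof applies without change to every binary-input memoryless channel and to every monomial order, the polar order included.
\end{abstract}

\section{Introduction}
Reed-Muller (RM) codes are now known to achieve the capacity of every binary memoryless symmetric (BMS) channel.\footnote{A channel $W:\{0,1\}\to\cY$ is BMS if some involution $\pi$ of $\cY$ satisfies $W(\pi(y)|b)=W(y|1-b)$ for all $y$ and $b$.} This was proved for erasures in \cite{Kudekar}, and for general channels in \cite{RP} (bit error) and \cite{AS} (block error). Before the general case was settled, Abbe and Ye \cite{AY} showed that RM codes polarize. Their theorem is the subject of this paper.

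RM codes and polar codes both draw their generators from the rows of $G_m=\bigl[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr]^{\otimes m}$. Suppose that all $n=2^m$ rows carry uniform bits, and that a receiver estimates each bit in turn from the channel output and the true values of the earlier bits. Ar\i kan \cite{Arikan09} proved that if the rows are visited from top to bottom, then almost every bit is nearly determined or nearly uniform when its turn comes. He used the recursive structure of that order, which turns the conditional entropies into a martingale. The RM order visits the rows by increasing Hamming weight and lacks this structure. Abbe and Ye showed that the conclusion survives, and deduced that the reliable rows span a capacity-achieving code, which they named the twin code.

\subsection{Recent progress}
The proof in \cite{AY} runs as follows.\footnote{Statement numbers refer to the arXiv version of \cite{AY}.} Rows of equal weight are compared using permutations of the variables (Lemma~2). The conditional entropies at lengths $n$ and $2n$ are shown to interlace, with gaps supplied by the strict entropy increase of the polar transform (Lemmas~1 and~3). Along a chain of monomials the entropies are therefore monotone, and only boundedly many are far from $0$ and $1$ (Theorems~5 and~6). A second argument passes from small entropies to polynomially small Bhattacharyya parameters (Theorem~7), and a count over all chains ends the proof. The survey \cite{ASY} follows this route, and \cite{AHN} builds on the theorem.

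Later work has aimed at the capacity theorem. In \cite{ASSV}, the polynomial Freiman--Ruzsa theorem is used to polarize whole layers of monomials on the binary symmetric channel. Pfister \cite{Pfister} recently gave a simpler proof of the capacity theorem, based on affine symmetry, a bound on extrinsic information and Finner's inequality. His error bound is strong enough to yield the Abbe--Ye theorem through the chain rule, but that derivation needs the full capacity theorem. We know of no earlier direct proof simpler than the one in \cite{AY}.

\subsection{This paper}
We show that a single inequality accounts for the whole theorem. Index the rows by subsets $A\subseteq[m]$, and let $Z_A$ be the Bhattacharyya parameter of row $A$. Then
\begin{equation}\label{eq:square}
\text{\emph{Squaring property:}}\qquad Z_A\le Z_B^2\quad\text{whenever } A\subsetneq B .
\end{equation}
For the RM order on BMS channels, this inequality is due to Abbe and Ye. They derive it from their Lemmas~2 and~3, and use it in the proof of their Theorem~7 to improve bit-channels that the entropy analysis has already shown to be good. Our contribution has two parts. First, \eqref{eq:square} makes the entropy analysis unnecessary, because squaring doubles $\ln(1/Z)$ near $Z=1$ just as it does near $Z=0$. Second, \eqref{eq:square} has a direct proof of a few lines, which uses no symmetry of the code or of the channel and only one property of the order. We assume no result of \cite{AY}.

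Several other ideas are borrowed. That squaring drives polarization is familiar from the martingale proofs for polar codes \cite{Arikan09,STA}. Abbe, H\k{a}z\l{}a and Nachum \cite{AHN} compare RM bit-channels on the binary symmetric channel through inclusions between cosets of parity checks, and they record the property \eqref{eq:order} of the RM order that we use. Our use of Sperner's theorem is the one Erd\H{o}s made in the Littlewood--Offord problem \cite{Erdos}, and the count of chains in \cite{AY} amounts to Lubell's proof of that theorem.

\section{Background}
\subsection{RM codes}
Let $m\ge1$ and $n=2^m$. For $A\subseteq[m]$, let $v_A\in\F_2^n$ list the values of the monomial $\prod_{i\in A}z_i$ at the points $z\in\{0,1\}^m$. These vectors are the rows of $G_m$, and they form a basis of $\F_2^n$. The RM code of order $r$ is spanned by the $v_A$ with $|A|\le r$.

\begin{definition}[RM order \cite{AY}]
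Write $A<B$ if $|A|>|B|$, or if $|A|=|B|$ and the largest element of the symmetric difference $A\triangle B$ belongs to $B$.
\end{definition}

\begin{definition}[Monomial order]
A total order on the subsets of $[m]$ is a monomial order if
\begin{equation}\label{eq:order}
A<D \text{ and } j\notin A \quad\Longrightarrow\quad A\cup\{j\}<D\cup\{j\}.
\end{equation}
\end{definition}

The RM order is a monomial order. Indeed, if $j\notin D$, then adding $j$ to both sets changes neither $|A|-|D|$ nor $A\triangle D$. If $j\in D$, then $|A\cup\{j\}|>|A|\ge|D|=|D\cup\{j\}|$.

For further examples, take positive weights $w_1,\dots,w_m$ with distinct subset sums, and list the sets by decreasing total weight. Then \eqref{eq:order} holds because $w(A)+w_j>w(D)+w_j\ge w(D\cup\{j\})$. The weights $w_i=2^{m-i}$ give the polar order. Read backwards, monomial orders are the Boolean term orders of \cite{Maclagan}.

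\subsection{Polarization}
Let $W:\{0,1\}\to\cY$ be a memoryless channel.\footnote{As in \cite{AY}, we write the formulas for finite $\cY$. For a general alphabet, use densities and replace sums over outputs by integrals.} Let $U_A$, $A\subseteq[m]$, be independent uniform bits, and let $Y$ be the output when $X=\sum_A U_Av_A$ is sent over $n$ copies of $W$. For a uniform bit $U$ and an observation $S$, the Bhattacharyya parameter is $Z(U|S)=\sum_s\sqrt{P(s|U=0)P(s|U=1)}$. Given an order, put $U_{<A}=(U_C:C<A)$ and
\[
H_A=H(U_A\,|\,Y,U_{<A}),\qquad Z_A=Z(U_A\,|\,Y,U_{<A}),
\]
with entropy measured in bits.

We need two classical facts, and we include their proofs. The first \cite{Arikan10} is
\begin{equation}\label{eq:ZH}
Z_A^2\le H_A\le 1 .
\end{equation}
Let $p=P(U_A=1|Y,U_{<A})$ and $t=|2p-1|$, so that $Z_A=\E\sqrt{1-t^2}$ and $H_A=\E\,h(p)$, where $h$ is the binary entropy function. The series $1-h(p)=\sum_{k\ge1}t^{2k}/(2k(2k-1)\ln2)$ has positive coefficients with sum $1$, so $1-h(p)\le t^2$. Hence $Z_A^2\le\E(1-t^2)\le H_A$.

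The second is Sperner's theorem \cite{Sperner}: an \emph{antichain}, i.e., a family of subsets of $[m]$ none of which contains another, has at most
\begin{equation}\label{eq:sperner}
\binom{m}{\lfloor m/2\rfloor}\le\frac{2^m}{\sqrt m}
\end{equation}
members.\footnote{For the inequality in \eqref{eq:sperner}, note that $2^{-m}\binom{m}{\lfloor m/2\rfloor}=\prod_{i\le\lceil m/2\rceil}\frac{2i-1}{2i}$ and $\bigl(\frac{2i-1}{2i}\bigr)^2\le\frac{2i-1}{2i+1}$.} Indeed \cite{Lubell}, a uniformly random ordering of $[m]$ has $A$ as an initial segment with probability $1/\binom{m}{|A|}\ge1/\binom{m}{\lfloor m/2\rfloor}$, and for the members of an antichain these events are disjoint.

\section{Main results}
Our goal is the following theorem of Abbe and Ye. Here $\delta_n=\poly(1/n)$ means that $\delta_n\ge n^{-d}$ for some constant $d\ge1$ and all large $n$.

\begin{theorem}[Polarization of RM codes {\cite[Theorem~2]{AY}}]\label{thm:AY}
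Let $0<\epsilon<1/10$, $\delta_n=\poly(1/n)$ and $0<\gamma<1/2$. There is $M=M(\epsilon,\delta_n,\gamma)$ such that, in the RM order, for all $m>M$ and all BMS channels,
\[
\frac{\bigl|\{A\subseteq[m]: H_A>1-\epsilon \text{ or } Z_A<\delta_n\}\bigr|}{2^m}\ge1-m^{\gamma-1/2}.
\]
\end{theorem}

We prove it in an explicit and more general form.

\begin{theorem}[Polarization in every monomial order]\label{thm:main}
For every binary-input memoryless channel, every $m\ge1$, every monomial order and all $0<\epsilon,\delta\le1/2$,
\begin{equation}\label{eq:main}
\frac{\bigl|\{A\subseteq[m]: H_A\le1-\epsilon \text{ and } Z_A\ge\delta\}\bigr|}{2^m}
\le\frac{2+\log_2\bigl(\epsilon^{-1}\ln(1/\delta)\bigr)}{\sqrt m}.
\end{equation}
\end{theorem}

The coding theorem of \cite{AY} follows in the usual way, again for every monomial order.

\begin{theorem}[Twin codes]\label{thm:twin}
Let $W$ be a BMS channel with capacity $I(W)$, let $\delta_n=\poly(1/n)$, and let $\cG=\{A:Z_A<\delta_n\}$. The code spanned by $\{v_A:A\in\cG\}$ has rate at least $I(W)-O(\log m/\sqrt m)$, and its block error probability under successive decoding is at most $n\delta_n$.
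\end{theorem}

\section{Proof outline}
At step $A$ the decoder has to tell apart two cosets, differing by $v_A$, of the subspace spanned by the rows still to come:
\[
V_A:=\Span\{v_D: D>A\}.
\]
This test gets harder when the subspace grows. When the subspace is a product, the test consists of two independent parts, and their Bhattacharyya parameters multiply (Lemma~\ref{lem:coset}).

Take any $j\notin A$ and cut the cube into the halves $z_j=0$ and $z_j=1$, as in the Plotkin construction. Then $v_A=(v,v)$ and $v_{A\cup\{j\}}=(0,v)$ for the same vector $v$. Let $K$ be spanned by the restrictions of the later rows $v_D$, $D>A$, to a half. All that we need to know about the code is
\begin{equation}\label{eq:incl}
V_A\subseteq K\times K\qquad\text{and}\qquad\{0\}\times K\subseteq V_{A\cup\{j\}} .
\end{equation}
Thus step $A$ is at least as easy as two independent looks at the half-length test defined by $v$ and $K$, while step $A\cup\{j\}$ is at least as hard as one look. This gives the squaring property (Lemma~\ref{lem:square}).

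\begin{example}
For $m=3$ the RM order is $z_1z_2z_3,\ z_1z_2,\ z_1z_3,\ z_2z_3,\ z_1,\ z_2,\ z_3,\ 1$. Take $A=\{1\}$ and $j=2$. Then $V_A=\Span\{z_2,z_3,1\}$ and $K=\Span\{z_3,1\}$. The space $K\times K=\Span\{z_2z_3,z_2,z_3,1\}$ contains $V_A$, and $\{0\}\times K=\Span\{z_2z_3,z_2\}$ is spanned by monomials that come after $z_1z_2$.
\end{example}

By the squaring property, the sets $A$ for which $\ln(1/Z_A)$ lies in a given interval $[s,2s)$ form an antichain. For an unpolarized set, $\ln(1/Z_A)$ lies between $\epsilon/2$ and $\ln(1/\delta)$. When $\epsilon$ is fixed and $\delta=\poly(1/n)$, this range is covered by $O(\log m)$ such intervals, and Sperner's theorem finishes the proof.

\section{Conclusion}
Polarization in the RM order follows from the two inclusions \eqref{eq:incl}, the Cauchy--Schwarz inequality and Sperner's theorem. Abbe and Ye asked whether many other orderings of $G_m$ polarize, and Theorem~\ref{thm:main} shows that all monomial orders do. Section~\ref{sec:add} shows that the same method gives a very small threshold at the noisy end as well.

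The argument does not locate the reliable rows, so it does not decide whether the twin code is exactly an RM code. It is also far from sharp for the polar order, where the unpolarized fraction is polynomially small in $n$ \cite{GX}. Does such a bound hold uniformly over all monomial orders?

\section{Proofs}
\subsection{Two technical lemmas}
For a word $x\in\F_2^N$ of any length, put $W(y|x)=\prod_iW(y_i|x_i)$. For a coset $S\subseteq\F_2^N$, let $W(y|S)$ be the average of $W(y|x)$ over $x\in S$. For a vector $v$ and a subspace $V$ of $\F_2^N$, define
\begin{equation}\label{eq:Zdef}
Z(v;V):=\E_x\sum_{y\in\cY^N}\sqrt{W(y|x+V)\,W(y|x+v+V)},
\end{equation}
where $x$ is uniform in $\F_2^N$. Clearly $Z(0;V)=1$.

\begin{lemma}\label{lem:coset}
The quantity \eqref{eq:Zdef} has the following properties.
\begin{enumerate}
\item[(a)] $Z_A=Z(v_A;V_A)$.
\item[(b)] If $V\subseteq V'$, then $Z(v;V)\le Z(v;V')$.
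\item[(c)] $Z((v,v');V\times V')=Z(v;V)\,Z(v';V')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Given $U_{<A}$ and $U_A$, the word $X$ is uniform on $x+U_Av_A+V_A$, where $x=\sum_{C<A}U_Cv_C$. Since $U_{<A}$ is independent of $U_A$, the parameter $Z_A$ is the mean of the sum in \eqref{eq:Zdef} over this random $x$, with $v=v_A$ and $V=V_A$. Adding $v_A$ or an element of $V_A$ to $x$ does not change that sum, so we may take $x$ uniform in $\F_2^n$.

(b) For $u$ uniform in $V'$ we have $W(y|x+V')=\E_u W(y|x+u+V)$. By Cauchy--Schwarz,
\[
\E_u\sqrt{W(y|x+u+V)\,W(y|x+u+v+V)}\le\sqrt{W(y|x+V')\,W(y|x+v+V')}.
\]
Sum over $y$ and average over $x$, noting that $x+u$ is uniform.

(c) The channel is memoryless, so $W((y,y')|S\times S')=W(y|S)\,W(y'|S')$, and \eqref{eq:Zdef} factors.
\end{proof}

\begin{lemma}\label{lem:square}
In a monomial order, $Z_A\le Z_B^2$ whenever $A\subsetneq B$.
\end{lemma}
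\begin{proof}
All the parameters lie in $[0,1]$, so it suffices to treat $B=A\cup\{j\}$ with $j\notin A$. Write each word as the pair of its restrictions to $z_j=0$ and $z_j=1$, both indexed by the other $m-1$ variables. For $D\subseteq[m]$, let $\bar v_D\in\F_2^{n/2}$ list the values of $\prod_{i\in D\setminus\{j\}}z_i$. Put
\[
v:=\bar v_A,\qquad K:=\Span\{\bar v_D:D>A\}.
\]
Each $v_D$ equals $(\bar v_D,\bar v_D)$ or $(0,\bar v_D)$, so $V_A\subseteq K\times K$. If $D>A$, then $D\cup\{j\}>B$ by \eqref{eq:order}, and so $(0,\bar v_D)=v_{D\cup\{j\}}\in V_B$. Hence $\{0\}\times K\subseteq V_B$. Lemma~\ref{lem:coset} now gives
\begin{align*}
Z_A&=Z((v,v);V_A)\le Z((v,v);K\times K)=Z(v;K)^2,\\
Z_B&=Z((0,v);V_B)\ge Z((0,v);\{0\}\times K)=Z(v;K).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorems~\ref{thm:AY} and~\ref{thm:main}}
Suppose that $H_A\le1-\epsilon$ and $Z_A\ge\delta$. By \eqref{eq:ZH} we have $Z_A^2\le1-\epsilon\le e^{-\epsilon}$, so
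\[
\epsilon/2\le\ln(1/Z_A)\le\ln(1/\delta).
\]
Give $A$ the label $\bigl\lfloor\log_2\bigl(2\epsilon^{-1}\ln(1/Z_A)\bigr)\bigr\rfloor$. At most $2+\log_2(\epsilon^{-1}\ln(1/\delta))$ different labels occur. If $A\subsetneq B$ are both labeled, then $\ln(1/Z_A)\ge2\ln(1/Z_B)$ by Lemma~\ref{lem:square}, so their labels differ. The sets with a given label thus form an antichain, and by \eqref{eq:sperner} there are at most $2^m/\sqrt m$ of them. This proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:AY}, take the RM order and $\delta=n^{-d}\le\delta_n$. The right side of \eqref{eq:main} is then at most $(2+\log_2(dm/\epsilon))/\sqrt m$, which is below $m^{\gamma-1/2}$ for all large $m$. \hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:twin}}
The chain rule gives $\sum_A(1-H_A)=nI(W)$. Apply Theorem~\ref{thm:main} with $\epsilon=1/m$ and $\delta=n^{-d}\le\delta_n$. Every term of the sum is at most $1$, and it is less than $1/m$ unless $A$ belongs to $\cG$ or is counted in \eqref{eq:main}. Hence $|\cG|/n\ge I(W)-O(\log m/\sqrt m)$.

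The successive decoder sets $U_A=0$ for $A\notin\cG$, and for $A\in\cG$ it picks the likelier of the two cosets. If the word $c$ is sent and the first error occurs at $A$, then
\[
W(Y|c+v_A+V_A)\ge W(Y|c+V_A).
\]
The probability of this event is the same for all $c\in\F_2^n$, since applying $\pi$ to the outputs in the support of $c$ reduces it to the case $c=0$. It therefore equals its average over uniform $c$, which is
\[
\E_c\sum_yW(y|c+V_A)\,\mathbf 1\bigl\{W(y|c+v_A+V_A)\ge W(y|c+V_A)\bigr\}\le Z(v_A;V_A)=Z_A .
\]
A union bound over $A\in\cG$ completes the proof. \hfill\qedsymbol

\section{An additional result}\label{sec:add}
Theorem~\ref{thm:AY} has a constant threshold $\epsilon$ at the noisy end. The squaring property has a mirror image, which lets that threshold be as small as the one at the reliable end. Nothing above depends on this result.

\begin{theorem}\label{thm:two}
For every binary-input memoryless channel, every $m\ge1$, every monomial order and every $0<\delta\le1/2$,
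\[
\frac{\bigl|\{A\subseteq[m]: H_A\le1-\delta \text{ and } Z_A\ge\delta\}\bigr|}{2^m}
\le\frac{4+2\log_2\log_2(1/\delta)}{\sqrt m}.
\]
\end{theorem}

In particular, Theorem~\ref{thm:AY} remains true when both $\epsilon$ and $\delta_n$ are replaced by $2^{-2^{m^\gamma/4}}$.

\section{Proof of the additional result}
We use the fact, familiar from polar coding, that total variation distance squares under the ``$-$'' transform. Define
\[
T(v;V):=\tfrac12\,\E_x\sum_y\bigl|W(y|x+V)-W(y|x+v+V)\bigr|,\qquad T_A:=T(v_A;V_A).
\]
The proof of Lemma~\ref{lem:coset}(a) shows that $T_A=\E\,t$, with $t$ as in the proof of \eqref{eq:ZH}. The proof of Lemma~\ref{lem:coset}(b), with the triangle inequality in place of Cauchy--Schwarz, shows that $T(v;V)$ does not increase when $V$ grows.

We claim that $T_B\le T_A^2$ whenever $A\subsetneq B$. Again it suffices to take $B=A\cup\{j\}$, and we keep $v$ and $K$ from the proof of Lemma~\ref{lem:square}. Put $P_x=W(\cdot|x+K)$ and $Q_x=W(\cdot|x+v+K)$. Discarding half of the output cannot increase total variation distance, so
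\[
T_A\ge T((v,v);K\times K)\ge T(v;K).
\]
Next, $C\cup\{j\}<C$ for every $C$ not containing $j$, since otherwise \eqref{eq:order} would give $C\cup\{j\}<C\cup\{j\}$. Hence $A$ comes after $B$, and so do $D\setminus\{j\}$ and $D\cup\{j\}$ for every $D>A$. The corresponding rows span $K^*:=(K\times K)+\{0,(v,v)\}$, so $K^*\subseteq V_B$. The output laws of the cosets $(x,x')+K^*$ and $(x,x')+(0,v)+K^*$ differ by
\[
\tfrac12(P_x\otimes P_{x'}+Q_x\otimes Q_{x'})-\tfrac12(P_x\otimes Q_{x'}+Q_x\otimes P_{x'})
=\tfrac12(P_x-Q_x)\otimes(P_{x'}-Q_{x'}).
\]
Therefore $T_B\le T((0,v);K^*)=T(v;K)^2\le T_A^2$, as claimed.

Now suppose that $H_A\le1-\delta$ and $Z_A\ge\delta$. Then $T_A\ge\E\,t^2\ge1-H_A\ge\delta$. Also $Z_A^2+T_A^2\le\E(1-t^2)+\E\,t^2=1$. So at least one of $\log_2(1/Z_A)$ and $\log_2(1/T_A)$ lies in $[1/2,\log_2(1/\delta)]$. This range is covered by at most $2+\log_2\log_2(1/\delta)$ intervals of the form $[s,2s)$. For either quantity, the sets whose value falls in a given interval form an antichain, and \eqref{eq:sperner} gives the bound. \hfill\qedsymbol

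\end{document}
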